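\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\mC}{\mathrm{mC}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

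\title[Macdonald polynomials and affine Grassmannian slices]{Macdonald polynomials and the Hodge theory of affine Grassmannian slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary reduced root system, we identify the coefficients in the expansion of a Weyl character into Macdonald polynomials with equivariant Hirzebruch genera of intersection complexes on slices in the affine Grassmannian. This is a two-parameter extension of Lusztig's description of Kostka--Foulkes polynomials. The same slices give every coefficient of the corresponding Macdonald difference operator and Pieri formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple complex algebraic group of adjoint type, and let $\chi_\la$ be the character of the irreducible representation of $G^\vee$ with highest weight $\la$. One of the starting points of the geometric Satake correspondence is the theorem of Lusztig and Kato \cite{Lu,Ka} on the expansion of $\chi_\la$ into Hall--Littlewood polynomials. It states that the coefficients are
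\begin{equation}\label{E:Lusztig}
K_{\la\mu}(t)=t^{\pair{\rho}{\la-\mu}}\sum_{i\ge0}t^{-i}\dim\mathcal{H}^{2i}_{z^\mu}(\IC_{X_\la}),
\end{equation}
where $X_\la$ is a Schubert variety in the affine Grassmannian $\Gr$ of $G$.

The Macdonald polynomials $P_\mu=P_\mu(q,t)$ reduce to Hall--Littlewood polynomials at $q=0$, so the expansion
\begin{equation}\label{E:K}
\chi_\la=\sum_{\mu\le\la}K_{\la\mu}(q,t)\,P_\mu
\end{equation}
deforms \eqref{E:Lusztig}. Its coefficients are rational functions, the simplest being $(t-q)/(1-qt)$, and they are not Poincar\'e polynomials of stalks. In type $A$ they can be reached through Haiman's work on Hilbert schemes \cite{H}, by a plethystic substitution which has no counterpart for other root systems. Braverman, Finkelberg, and Shiraishi \cite{BFS} conjectured a description of $P_\mu$ for general groups using spaces of formal arcs, and proved it for $SL_N$.

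The affine Grassmannian enters Macdonald theory in a second way, through the realization of double affine Hecke algebras and their spherical subalgebras in equivariant $K$-theory \cite{BFM,VV,BFN}. In gauge theory, the lower coefficients of Macdonald difference operators are known as monopole bubbling terms, and in type $A$ they are computed from resolutions of slices \cite{IOT,BDM}. Li \cite[\S7.4]{Li} has recently asked for an interpretation of such coefficients in terms of affine Grassmannian slices, and for extensions to other gauge groups.

We are thus led to ask: \textit{what do the coefficients $K_{\la\mu}(q,t)$ measure on the affine Grassmannian?} The answer is that the stalk in \eqref{E:Lusztig} must be replaced by the graded de Rham complex of the intersection complex on the whole transversal slice.

\begin{thm*}[see Theorem~\ref{T:main}]
For every $G$ and all dominant coweights $\mu\le\la$,
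\[
K_{\la\mu}(q,t)=t^{\pair{\rho}{\la-\mu}}\sum_{p,j}(-1)^{p+j}\,t^{-p}\,\ch H^j\big(\cW^\la_\mu,\Omega^p_{\IC}\big)\Big|_{e^\alpha=t^{\hgt\alpha}}.
\]
\end{thm*}

Here $\cW^\la_\mu\subset X_\la$ is the transversal slice through the point $z^\mu$. It is an affine cone, acted on by a maximal torus of $G$ and by loop rotation. The $\Omega^p_{\IC}$ are the graded pieces, for the Hodge filtration, of the de Rham complex of its intersection complex; on the smooth locus they are the usual sheaves of $p$-forms. Characters are written in terms of the roots $e^\alpha$ and the character $q$ of loop rotation, and $\hgt\alpha$ is the height of $\alpha$. So $t$ plays two roles: it is the parameter of the Hirzebruch genus, and it is the coordinate on a principal one-parameter subgroup of $G$.

To prove the theorem, we first show that the unspecialized characters are the coefficients of the Macdonald operator attached to $\chi_\la$, up to explicit products. This step adapts known ideas to the affine Grassmannian: Tanisaki's passage from Hodge modules to Hecke algebras \cite{Ta}, the Demazure--Lusztig recursion for motivic Chern classes \cite{AMSS}, and its use for Kazhdan--Lusztig classes in \cite{LSZZ}. We then obtain a Pieri formula from the evaluation symmetry, by the standard argument of Koornwinder, Macdonald, and Cherednik. We have not found the resulting formula for $K_{\la\mu}(q,t)$ in the literature.

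Our formula is an Euler characteristic, and we do not derive any positivity from it. In particular, Haglund's conjecture on Schur coefficients at $t=q^k$ (see \cite{AHW}) is not settled here, although Corollary~\ref{C:A} turns it into a statement about slices. We also treat only a single parameter $t$, and we do not address the physical derivation requested in \cite{Li}.

\section{Macdonald polynomials}

Our reference for this section is \cite{M2}, in the case of an untwisted affine root system with equal labels.

\subsection{Root data}

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $R$ be the root system, with simple roots $\alpha_1,\dotsc,\alpha_n$, highest root $\vartheta$, and Weyl group $W_0$. Let $w_0\in W_0$ be the longest element. Write $L$ for the weight lattice and $\Lambda$ for the coweight lattice, and $\rho$, $\rho^\vee$ for the half sums of the positive roots and coroots. Thus $\hgt\alpha=\pair{\alpha}{\rho^\vee}$. For $\nu\in\Lambda$, the dominant element of $W_0\nu$ is denoted $\nu_+$. We write $\mu\le\la$ if $\la-\mu$ is a sum of positive coroots.

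Let $\K=\Q(q^{1/d},t^{1/2})$, where $\pair{L}{\Lambda}\subset d^{-1}\Z$. We use the group algebras $\K[\Lambda]$ and $\K[L]$, with bases $x^\nu$ and $e^\beta$. Let $\F$ be the fraction field of $\K[L]$.

\subsection{Polynomials and evaluation symmetry}

For dominant $\mu\in\Lambda$, the Macdonald polynomial $P_\mu\in\K[\Lambda]^{W_0}$ is the orbit sum of $x^\mu$ plus a combination of lower orbit sums. These polynomials are characterized by orthogonality for the weight
\[
\prod_{\alpha\in R}\frac{(x^{\alpha^\vee};q)_\infty}{(tx^{\alpha^\vee};q)_\infty}.
\]
Replacing $x^{\alpha^\vee}$ by $e^\alpha$ defines the dual family $P'_\beta\in\K[L]^{W_0}$, indexed by dominant $\beta\in L$.

For $f\in\K[\Lambda]$ and $\beta\in L$, and for $g\in\F$ and $\kappa\in\Lambda$, we denote by $f[\beta]$ and $g[\kappa]$ the results of the substitutions
\[
x^\nu\mapsto q^{\pair{\beta}{\nu}}t^{\pair{\rho}{\nu}},\qquad
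e^\gamma\mapsto q^{\pair{\gamma}{\kappa}}t^{\pair{\gamma}{\rho^\vee}},
\]
respectively, the second whenever it is defined. In particular, $g[0]$ is obtained by setting $e^\alpha=t^{\hgt\alpha}$.

\begin{thm}[{\cite{Ch}; \cite[\S5.3]{M2}}]
For dominant $\mu\in\Lambda$ and $\beta\in L$, the values $P_\mu[0]$ and $P'_\beta[0]$ are nonzero, and
\begin{equation}\label{E:sym}
\frac{P_\mu[\beta]}{P_\mu[0]}=\frac{P'_\beta[\mu]}{P'_\beta[0]}.
\end{equation}
\end{thm}

\subsection{The affine Hecke algebra}

For an affine root $a=\alpha+r\delta$, put $e^a=q^re^\alpha$. The simple affine roots are $a_0=\delta-\vartheta$ and $a_i=\alpha_i$ for $i\ge1$, with reflections $s_0,\dotsc,s_n$. The extended affine Weyl group $W=\Lambda\rtimes W_0$ acts on $\F$. We let $\nu\in\Lambda$ act by the shift
\[
\sigma_\nu\, e^\beta=q^{\pair{\beta}{\nu}}e^\beta,
\]
which is $t(-\nu)$ in the notation of \cite{M2}.

The extended affine Hecke algebra has a basis $(T_w)_{w\in W}$ over $\Z[t^{\pm1/2}]$. It acts on $\F$ by $T_\omega=\omega$ for $\omega$ of length zero, and by the Demazure--Lusztig operators
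\begin{equation}\label{E:DL}
T_i^{\pm1}=t^{\pm1/2}+t^{-1/2}\,\frac{1-te^{a_i}}{1-e^{a_i}}\,(s_i-1),\qquad 0\le i\le n.
\end{equation}
The Bernstein elements $Y^\nu$ are multiplicative in $\nu$, and $Y^\nu=T_{\sigma_{-\nu}}$ for dominant $\nu$. Let $\chi_\la(Y^{-1})$ be the result of substituting $x^\nu\mapsto Y^{-\nu}$ in $\chi_\la$. The \emph{Macdonald operator} $D_\la$ is the restriction of $\chi_\la(Y^{-1})$ to $\K[L]^{W_0}$. By \cite[\S5.3]{M2},
\begin{equation}\label{E:eigen}
D_\la P'_\beta=\chi_\la[\beta]\,P'_\beta.
\end{equation}

\subsection{Kazhdan--Lusztig elements}

The bar involution of the Hecke algebra is the ring automorphism with $t^{1/2}\mapsto t^{-1/2}$ and $T_w\mapsto T_{w^{-1}}^{-1}$. It fixes the elements
\[
C_w=t^{-\ell(w)/2}\sum_{v\le w}p_{v,w}(t)\,t^{\ell(v)/2}\,T_v,
\]
where $p_{v,w}$ are the Kazhdan--Lusztig polynomials. For dominant $\la$, let $n_\la$ be the longest element of $W_0\sigma_\la W_0$. Its length is $\ell(w_0)+2\pair{\rho}{\la}$. We need Lusztig's formula \cite{Lu} (see also \cite{Kn}):
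\begin{equation}\label{E:C}
C_{n_\la}=\chi_\la(Y^{-1})\,C_{w_0}.
\end{equation}

\section{The affine Grassmannian}

This section collects known facts and fixes conventions.

\subsection{Schubert varieties}

Let $\cO=\C[[z]]$, and let $I\subset G(\cO)$ be the Iwahori subgroup determined by $B$. The affine Grassmannian and affine flag variety are
\[
\Gr=G(\C((z)))/G(\cO),\qquad \Fl=G(\C((z)))/I.
\]
The torus $\T=T\times\C^*$ acts on both, the second factor by loop rotation. We name its characters so that $\g_\alpha z^r$ has character $q^re^\alpha$. The fixed points of $\Fl$ are indexed by $W$, with $z^\nu$ corresponding to $\sigma_\nu$. Under this identification, conjugation acts on affine roots as in the previous section. The fixed points of $\Gr$ are the $z^\nu$ for $\nu\in\Lambda$, and $v\in W$ lies over $z^\nu$ exactly when $v\in\sigma_\nu W_0$.

Let $W^0$ be the set of shortest representatives for $W/W_0$. For $v\in W^0$, the cell $IvI/I$ maps isomorphically onto an $I$-orbit $O_v\subset\Gr$. For dominant $\la$, the Schubert variety $X_\la$ is the closure of $G(\cO)z^\la$. It contains $z^\nu$ if and only if $\nu_+\le\la$.

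\subsection{Transversal slices}

Let $G_1$ be the kernel of $G(\C[z^{-1}])\to G$. For $\nu_+\le\la$, put
\[
\cW^\la_\nu=X_\la\cap G_1z^\nu.
\]
Let $U_\nu\subset G(\cO)$ be the unipotent group generated by the root subgroups for the affine roots $\alpha+r\delta$ with $0\le r<\pair{\alpha}{\nu}$. As a $\T$-variety, it is isomorphic to its Lie algebra, of dimension $2\pair{\rho}{\nu_+}$.

\begin{lem}[\cite{KL,BF}]\label{L:slice}
The variety $\cW^\la_\nu$ is affine of dimension $2\pair{\rho}{\la-\nu_+}$, and loop rotation contracts it to $z^\nu$. The action map
\[
U_\nu\times\cW^\la_\nu\to X_\la
\]
is a $\T$-equivariant open embedding.
\end{lem}

This is usually stated for dominant $\nu$; the general case follows by translating by $W_0$.

The Zariski tangent space of $\cW^\la_\nu$ at $z^\nu$ is a subquotient of $z^{-1}\g[z^{-1}]$. Hence its coordinate ring has finitely many homogeneous generators, whose characters have the form
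\begin{equation}\label{E:weights}
q^re^\alpha,\qquad r\ge1,\quad \alpha\in R\cup\{0\}.
\end{equation}

\subsection{Motivic Chern classes}

Let $X$ be a quasi-projective $\T$-variety, and let $M$ be a complex of $\T$-equivariant mixed Hodge modules on $X$. The graded pieces $\mathrm{gr}^F_{-p}\mathrm{DR}(M)$ of its de Rham complex are equivariant coherent complexes, and
\[
\mC(M)=\sum_p t^{-p}\,\big[\mathrm{gr}^F_{-p}\mathrm{DR}(M)\big]\in K_0^\T(X)[t^{\pm1}]
\]
depends only on the class of $M$ in the Grothendieck group. We use the following properties (see \cite{Sa,BSY}, and \cite{Ta} for the equivariant setting).
\begin{itemize}
\item The map $\mC$ commutes with proper direct images, restriction to invariant open sets, and external products.
\item If $X$ is smooth, then $\mC(\Q_X)=\sum_p(-t)^{-p}[\Omega^p_X]$.
\item The Tate twist satisfies $\mC(M(-1))=t^{-1}\mC(M)$.
\end{itemize}
Since $\T$ is connected, equivariant Hodge modules form a full subcategory of all Hodge modules, closed under subquotients. Identities between their classes may therefore be checked without equivariance.

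For irreducible $X$, we normalize the intersection complex $\IC_X$ so that it restricts to $\Q$ in degree $0$ on the smooth locus, and we set
\[
\Omega^p_{\IC}=\mathrm{gr}^F_{-p}\mathrm{DR}(\IC_X)[p].
\]
The cohomology of $\IC_{X_\la}$ along $O_v$ is constant and vanishes in odd degrees. In degree $2i$ it is a sum of copies of $\Q(-i)$, whose number is the coefficient of $t^i$ in $p_{v,n_\la}(t)$; see \cite{KL,KT}. Writing $j_v$ for the inclusion of $O_v$, we obtain
\begin{equation}\label{E:IC}
\mC(\IC_{X_\la})=\sum_{v\in W^0}p_{v,n_\la}(t^{-1})\,\mC(j_{v!}\Q).
\end{equation}

\subsection{Localization}

Suppose that $X^\T$ is finite. By the localization theorem \cite{Th}, the skyscraper sheaves at the fixed points form a basis of $K_0^\T(X)$ after extending scalars to $\F$. Define $\loc_x(M)\in\F$ by
\[
\mC(M)=\sum_{x\in X^\T}\loc_x(M)\,[\C_x],
\]
and put
\[
\phi(\xi)=\frac{1-t^{-1}\xi}{1-\xi}.
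\]

\begin{lem}\label{L:loc}
The coefficients $\loc_x$ have the following properties.
\begin{enumerate}
\item If $f$ is proper and equivariant, then $\loc_y(f_*M)=\sum_{f(x)=y}\loc_x(M)$.
\item They are unchanged on restricting to an invariant neighborhood of $x$, and they are multiplicative for external products.
\item If $X$ is smooth and its cotangent space at $x$ has characters $\xi_1,\dotsc,\xi_m$, then $\loc_x(\Q_X)=\phi(\xi_1)\dotsm\phi(\xi_m)$.
\item On the slice $\cW=\cW^\la_\nu$,
\[
\loc_{z^\nu}(\IC_\cW)=\sum_{p,j}(-1)^{p+j}\,t^{-p}\,\ch H^j(\cW,\Omega^p_{\IC}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) hold because the operations in question commute with $\mC$ and take skyscraper sheaves to skyscraper sheaves. Part (3) follows from the Koszul resolution of $\C_x$.

For (4), the sections of an equivariant coherent sheaf on $\cW$ form a finitely generated graded module. By \eqref{E:weights}, its character is a well-defined rational function. This gives a linear functional on $K_0^\T(\cW)$ which sends $[\C_{z^\nu}]$ to $1$. Since $z^\nu$ is the only fixed point, this functional is the coefficient of $[\C_{z^\nu}]$.
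\end{proof}

\section{Main theorem}

\subsection{Statement}

We attach one factor to the slice and one to the orbit through $z^\nu$.

\begin{dfn}
For dominant $\la$ and $\nu\in\Lambda$ with $\nu_+\le\la$, let
\begin{align*}
S_{\la\nu}&=t^{\pair{\rho}{\la-\nu_+}}\sum_{p,j}(-1)^{p+j}\,t^{-p}\,\ch H^j\big(\cW^\la_\nu,\Omega^p_{\IC}\big),\\
c_\nu&=t^{-\pair{\rho}{\nu_+}}\prod_{\alpha\in R}\ \prod_{0\le r<\pair{\alpha}{\nu}}\frac{1-tq^re^\alpha}{1-q^re^\alpha}.
\end{align*}
\end{dfn}

By \eqref{E:weights}, the denominators of $S_{\la\nu}$ and $c_\nu$ are products of factors $1-q^re^\alpha$ with $\alpha\in R$, and $1-q^r$ with $r\ge1$. Roots have nonzero height, so none of these factors vanishes under a substitution $[\kappa]$. Hence $S_{\la\nu}[\kappa]$ and $c_\nu[\kappa]$ are defined for all $\kappa\in\Lambda$.

\begin{thm}\label{T:main}
Let $\la$ be a dominant coweight.
\begin{enumerate}
\item As operators on $\K[L]^{W_0}$,
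\[
D_\la=\sum_{\nu_+\le\la}c_\nu\,S_{\la\nu}\,\sigma_\nu.
\]
\item For every dominant coweight $\kappa$,
\[
\chi_\la\,P_\kappa=\sum_{\substack{\nu_+\le\la\\ \kappa+\nu\ \mathrm{dominant}}}\frac{c_\kappa[0]\,c_\nu[\kappa]}{c_{\kappa+\nu}[0]}\;S_{\la\nu}[\kappa]\;P_{\kappa+\nu}.
\]
In particular, $K_{\la\mu}(q,t)=S_{\la\mu}[0]$ for all dominant $\mu\le\la$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are proved in Sections~\ref{S:ops} and~\ref{S:Pieri}. In type $A$, transposition of partitions inverts the expansion \eqref{E:K}, so the slices also give the Macdonald polynomials themselves.

\begin{cor}\label{C:A}
Let $\la\le\mu$ be partitions of the same size, and let $G=PGL_N$ with $N\ge\max(\mu_1,2)$. The coefficient of the Schur function $s_\la$ in the Macdonald symmetric function $P_\mu(x;q,t)$ is $S_{\la'\mu'}[0]$ with $q$ and $t$ interchanged.
\end{cor}

\begin{proof}
The dual Cauchy identities \cite[I.4 and VI.5]{M1} give
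\[
\sum_\la s_\la(x)\,s_{\la'}(y)=\sum_\mu P_\mu(x;q,t)\,P_{\mu'}(y;t,q).
\]
So the coefficient in question equals that of $P_{\mu'}(y;t,q)$ in $s_{\la'}(y)$. Both $\la'$ and $\mu'$ have at most $N$ parts. Take $N$ variables with $y_1\dotsm y_N=1$, and apply Theorem~\ref{T:main}(2).
\end{proof}

\subsection{Examples}\label{S:ex}

Let $G=PGL_2$, and identify a coweight $\mu$ with $m=\pair{\alpha}{\mu}$. The slice $\cW^{m+2}_m$ is the Kleinian singularity $\C^2/\Z_{m+2}$; see \cite{MOV}. If $u,v$ are the characters of the coordinates on $\C^2$, then
\[
u^{m+2}=qe^{-\alpha},\qquad v^{m+2}=q^{m+1}e^\alpha,\qquad uv=q.
\]
Here $\Omega^p_{\IC}$ is the sheaf of invariant $p$-forms. Averaging over the group gives
\begin{equation}\label{E:A1}
S_{m+2,m}=\frac{t}{m+2}\sum_{\zeta^{m+2}=1}\phi(\zeta u)\,\phi(\zeta^{-1}v)
=1+\frac{(t-1)(1-q/t)(1-q^{m+2})}{(1-q)(1-qe^{-\alpha})(1-q^{m+1}e^\alpha)}.
\end{equation}
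Setting $e^\alpha=t$, we find
\[
S_{m+2,m}[0]=1-\frac{(1-t)(1-q^{m+2})}{(1-q)(1-q^{m+1}t)}.
\]
The subtracted fraction is the coefficient of $x^m$ in the Rogers polynomial $P_{m+2}$, as Theorem~\ref{T:main} requires.

Next let $G$ be simply laced, with Coxeter number $h$ and exponents $m_1,\dotsc,m_n$. The slice $\cW^{\vartheta^\vee}_0$ is the closure of the minimal nilpotent orbit. It is the cone over a flag variety $Z$ of dimension $2h-3$, whose fixed points are the root lines $\g_\beta$. Let $\pi(t)=\sum_i t^i\dim H^{2i}(Z)$. The stalk at the vertex contributes $K(t)=\sum_it^{m_i}$, and hard Lefschetz on $Z$ gives
\[
t^{h-1}(1-t^{-1})\,\pi(t^{-1})=K(t)-K(t^{-1})=(1-t^{-h})K(t).
\]
Computing the contribution of the open orbit on the blow-up of the vertex, we get
\[
S_{\vartheta^\vee,0}=K(t)+t^{h-1}\sum_{\beta\in R}\big(\phi(qe^{-\beta})-1\big)\prod_{\pair{\alpha}{\beta^\vee}<0}\phi(e^{-\alpha}).
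\]
The products over $\alpha$ add up to $\pi(t^{-1})$. At $e^\alpha=t^{\hgt\alpha}$ they all vanish, except for $\beta=-\vartheta$. We recover the known value
\[
K_{\vartheta^\vee,0}(q,t)=\frac{1-q/t}{1-qt^{h-1}}\sum_{i=1}^n t^{m_i}.
\]

\subsection{Specializations}

The power of $t$ in $S_{\la\mu}$ is the one already present in \eqref{E:Lusztig}, to which $S_{\la\mu}[0]$ reduces at $q=0$. The choice of the point $e^\alpha=t^{\hgt\alpha}$ is not a matter of convention. In \eqref{E:A1}, the correct coefficient is obtained only for $e^\alpha=t$ and $e^\alpha=q^{-m}t^{-1}$, and only the first choice is independent of $m$.

This substitution must be made before any relation is imposed on $q$ and $t$. For example, \eqref{E:A1} equals $1$ at $t=q$ for generic $e^\alpha$. On the other hand, $S_{m+2,m}[0]$ vanishes at $t=q$, in agreement with $P_\mu(q,q)=\chi_\mu$.

\section{Difference operators}\label{S:ops}

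We prove Theorem~\ref{T:main}(1) by passing from Schubert cells to intersection complexes, and then to slices.

\subsection{Schubert cells}

For $w\in W$, let $i_w$ be the inclusion of the cell $IwI/I$ into its closure in $\Fl$. We collect the local contributions of the cell into a finite sum
\[
A_w=\sum_{v\in W}\loc_v(i_{w!}\Q)\,v,
\]
regarded as an operator on $\F$. The next proposition is the affine form of the recursion in \cite{AMSS}.

\begin{prop}\label{P:cell}
For all $w\in W$, we have $A_w=t^{-\ell(w)/2}\,T_{w^{-1}}^{-1}$.
\end{prop}

\begin{proof}
Choose a reduced expression $w=s_{i_1}\dotsm s_{i_l}\omega$, with $\omega$ of length zero. For $J\subset\{1,\dotsc,l\}$, consider the Bott--Samelson variety
\[
Z_J=Q_1\times^I\dotsm\times^IQ_l/I,
\]
where $Q_j$ is the minimal parahoric subgroup of type $i_j$ if $j\in J$, and $Q_j=I$ otherwise. It is smooth and projective. Let $\pi_J\colon Z_J\to\Fl$ be multiplication followed by right translation by $\omega$.

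We have $Z_J\cap Z_{J'}=Z_{J\cap J'}$. The complement in $Z_{\{1,\dotsc,l\}}$ of all the smaller $Z_J$ maps isomorphically onto $IwI/I$. Inclusion--exclusion therefore gives
\begin{equation}\label{E:IE}
[i_{w!}\Q]=\sum_J(-1)^{l-|J|}\,[\pi_{J*}\Q].
\end{equation}

The fixed points of $Z_J$ correspond to subsets $E\subset J$. Given $E$, let $v_j$ be the ordered product of the $s_{i_k}$ with $k\in E$ and $k\le j$. The fixed point maps to $v_l\omega$, and its cotangent characters are $e^{v_j(a_{i_j})}$ for $j\in J$. By Lemma~\ref{L:loc}(1) and (3),
\[
\sum_v\loc_v(\pi_{J*}\Q)\,v=\sum_{E\subset J}\ \prod_{j\in J}\phi\big(e^{v_j(a_{i_j})}\big)\,v_l\,\omega=\Big(\prod_{j\in J}B_{i_j}\Big)\,\omega.
\]
Here the last product is taken in increasing order of $j$, and
\[
B_i=\phi(e^{a_i})+\phi(e^{-a_i})\,s_i.
\]
Substituting in \eqref{E:IE} yields
\[
A_w=(B_{i_1}-1)\dotsm(B_{i_l}-1)\,\omega.
\]
Finally,
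\[
\phi(e^a)+\phi(e^{-a})=1+t^{-1},\qquad \phi(e^{-a})=t^{-1}\,\frac{1-te^a}{1-e^a}.
\]
Comparing with \eqref{E:DL}, we get
\[
B_i-1=t^{-1}+\phi(e^{-a_i})(s_i-1)=t^{-1/2}\,T_i^{-1}.
\]
The result follows, since $T_{w^{-1}}^{-1}=T_{i_1}^{-1}\dotsm T_{i_l}^{-1}\omega$.
\end{proof}

\subsection{Intersection complexes}

\begin{prop}\label{P:IC}
As operators on $\K[L]^{W_0}$,
\[
D_\la=t^{\pair{\rho}{\la}}\sum_{\nu_+\le\la}\loc_{z^\nu}(\IC_{X_\la})\,\sigma_\nu.
\]
\end{prop}

\begin{proof}
Since $n_\la$ is longest in its coset $n_\la W_0$, we have $p_{vu,n_\la}=p_{v,n_\la}$ for all $u\in W_0$. Hence
\[
C_{n_\la}=t^{-\pair{\rho}{\la}}\sum_{v\in W^0}p_{v,n_\la}(t)\,t^{\ell(v)/2}\,T_v\,C_{w_0}.
\]
Apply the bar involution, which fixes $C_{n_\la}$ and $C_{w_0}$. By \eqref{E:C} and Proposition~\ref{P:cell}, we obtain the operator identity
\[
\chi_\la(Y^{-1})\,C_{w_0}=t^{\pair{\rho}{\la}}\sum_{v\in W^0}p_{v,n_\la}(t^{-1})\,A_v\,C_{w_0}.
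\]
By \eqref{E:DL}, the element $C_{w_0}$ acts on $W_0$-invariant functions by a nonzero scalar. On such functions we therefore have
\begin{equation}\label{E:DA}
D_\la=t^{\pair{\rho}{\la}}\sum_{v\in W^0}p_{v,n_\la}(t^{-1})\,A_v.
\end{equation}

Every element of $\sigma_\nu W_0$ acts on invariant functions as $\sigma_\nu$, and these elements are the fixed points of $\Fl$ over $z^\nu$. Moreover, for $v\in W^0$ the projection to $\Gr$ sends $i_{v!}\Q$ to $j_{v!}\Q$. Lemma~\ref{L:loc}(1) now shows that $A_v$ acts on invariant functions as
\[
\sum_\nu\loc_{z^\nu}(j_{v!}\Q)\,\sigma_\nu.
\]
Substitute this in \eqref{E:DA} and use \eqref{E:IC}.
\end{proof}

\subsection{Passing to slices}

\begin{lem}\label{L:factor}
For $\nu_+\le\la$, we have $t^{\pair{\rho}{\la}}\,\loc_{z^\nu}(\IC_{X_\la})=c_\nu\,S_{\la\nu}$.
\end{lem}

\begin{proof}
On the neighborhood $U_\nu\times\cW^\la_\nu$ of Lemma~\ref{L:slice}, the complex $\IC_{X_\la}$ restricts to $\Q_{U_\nu}\boxtimes\IC_{\cW^\la_\nu}$. By Lemma~\ref{L:loc}(2), its local contribution is the product of those of the two factors.

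The cotangent characters of $U_\nu$ are $q^{-r}e^{-\alpha}$ for $0\le r<\pair{\alpha}{\nu}$. There are $2\pair{\rho}{\nu_+}$ of them, and
\[
\phi(q^{-r}e^{-\alpha})=t^{-1}\,\frac{1-tq^re^\alpha}{1-q^re^\alpha}.
\]
So the first factor contributes $t^{-\pair{\rho}{\nu_+}}c_\nu$, by Lemma~\ref{L:loc}(3). The second contributes $t^{-\pair{\rho}{\la-\nu_+}}S_{\la\nu}$, by Lemma~\ref{L:loc}(4).
\end{proof}

Proposition~\ref{P:IC} and Lemma~\ref{L:factor} together prove Theorem~\ref{T:main}(1).

\section{Pieri formulas}\label{S:Pieri}

It remains to prove Theorem~\ref{T:main}(2). The factor $c_\nu$ removes the terms which leave the dominant chamber.

\begin{lem}\label{L:vanish}
If $\kappa$ is dominant and $\kappa+\nu$ is not, then $c_\nu[\kappa]=0$.
\end{lem}

\begin{proof}
Choose a simple root $\alpha_i$ with $\pair{\alpha_i}{\kappa+\nu}<0$. Put $\alpha=-\alpha_i$ and $r=\pair{\alpha_i}{\kappa}$. Then $0\le r<\pair{\alpha}{\nu}$, so $1-tq^re^\alpha$ is a factor of the numerator of $c_\nu$. The substitution $[\kappa]$ sends $e^\alpha$ to $q^{-r}t^{-1}$, so this factor vanishes.
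\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(2)]
Let $\beta\in L$ be dominant. Write $D_\la$ in \eqref{E:eigen} using part (1), and make the substitution $[\kappa]$. For $g\in\K[L]$ we have $(\sigma_\nu g)[\kappa]=g[\kappa+\nu]$, so
\[
\chi_\la[\beta]\,P'_\beta[\kappa]=\sum_{\nu_+\le\la}c_\nu[\kappa]\,S_{\la\nu}[\kappa]\,P'_\beta[\kappa+\nu].
\]
Every $S_{\la\nu}[\kappa]$ is finite. By Lemma~\ref{L:vanish}, we may therefore restrict the sum to those $\nu$ for which $\kappa+\nu$ is dominant. Divide by $P'_\beta[0]$ and apply \eqref{E:sym} to each term. We find that the two sides of
\begin{equation}\label{E:Pieri}
\chi_\la\,\frac{P_\kappa}{P_\kappa[0]}=\sum_{\substack{\nu_+\le\la\\ \kappa+\nu\ \mathrm{dominant}}}c_\nu[\kappa]\,S_{\la\nu}[\kappa]\,\frac{P_{\kappa+\nu}}{P_{\kappa+\nu}[0]}
\end{equation}
agree under the substitution $[\beta]$ for every dominant $\beta$.

As $\nu$ ranges over $\Lambda$, the functions $\beta\mapsto q^{\pair{\beta}{\nu}}$ are distinct characters of the monoid of dominant weights. They are therefore linearly independent over $\K$, and \eqref{E:Pieri} holds in $\K[\Lambda]$.

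Take $\kappa=0$ in \eqref{E:Pieri} and compare coefficients of $x^\la$. The slice $\cW^\la_\la$ is a point, so $S_{\la\la}=1$. We obtain Macdonald's evaluation formula
\[
P_\la[0]=c_\la[0]
\]
for every dominant $\la$. Substituting these values in \eqref{E:Pieri} gives the stated Pieri formula. For $\kappa=0$ it reads
\[
\chi_\la=\sum_{\mu\le\la}S_{\la\mu}[0]\,P_\mu,
\]
and so $K_{\la\mu}(q,t)=S_{\la\mu}[0]$.
\end{proof}

\end{document}
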